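\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The span of the curvature and the degree of mobility]{The span of the curvature and its application to the degree of mobility of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of mobility of a K\"ahler metric measures how many metrics are c-projectively equivalent to it. Matveev and Rosemann determined its possible values on simply connected Riemannian K\"ahler manifolds. We give a short self-contained proof of their theorem. The solutions of the mobility equation act on a vector bundle, and they are simultaneously diagonalizable on the parallel subbundle generated by the curvature. The list of values then follows from the rank-nullity theorem. All values are attained on explicit direct products.
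\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a connected Riemannian K\"ahler manifold of real dimension $2n\ge4$, and let $\nabla$ be its Levi-Civita connection. A regular curve $\gamma$ is \emph{$J$-planar} if $\nabla_{\dot\gamma}\dot\gamma$ lies in the span of $\dot\gamma$ and $J\dot\gamma$. Another K\"ahler metric on $(M,J)$ is \emph{c-projectively equivalent} to $g$ if it has the same $J$-planar curves, and \emph{affinely equivalent} to $g$ if it has the same Levi-Civita connection.

C-projective equivalence was introduced by Otsuki and Tashiro \cite{OT}. Domashev and Mike\v{s} \cite{DM} showed that it is governed by a linear equation, written as \eqref{eq:main} below. The same equation defines the hamiltonian $2$-forms of \cite{ACG}. The dimension of its solution space is the \emph{degree of mobility} $D(g,J)$. Our purpose is to give a simpler proof of the following theorem, in which $[\,\cdot\,]$ is the integer part.

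\begin{thm}[Matveev and Rosemann {\cite[Theorem 1]{MR}}]\label{thm:degree}
Let $(M,g,J)$ be a simply connected Riemannian K\"ahler manifold of real dimension $2n\ge4$ which admits a metric that is c-projectively, but not affinely, equivalent to $g$. Then $D(g,J)$ is one of the numbers
\begin{itemize}
\item $2$,
\item $k^2+\ell$, with $0\le k\le n-1$ and $1\le\ell\le\big[\tfrac{n+1-k}{2}\big]$,
\item $(n+1)^2$.
\end{itemize}
Conversely, each number $\ge2$ in this list is the degree of mobility of some $2n$-dimensional manifold satisfying these assumptions.
\end{thm}

The analogous list for geodesically equivalent metrics is due to Shandra \cite{Sh}, with a correction in \cite{KMMS}. Fedorova and Matveev \cite{FM} extended it to Lorentzian signature.

\subsection{Relation to earlier work and ideas used in the proof}

The proof in \cite{MR} starts from a theorem of Fedorova, Kiosak, Matveev and Rosemann \cite{FKMR}: if $D(g,J)\ge3$, equation \eqref{eq:main} extends to a closed system containing a constant $B$. For $B\ne0$, the solutions are identified locally with parallel tensors on a K\"ahler cone of dimension $2n+2$, the conification. This cone may be indefinite. Its parallel tensors are counted by means of Wu's decomposition and the structure theorem \cite[Theorem 5]{FM}, and parallel null vectors need separate treatment. The case $B=0$ is reduced to $B\neq0$ by a local change of the metric. A further argument passes from balls to $M$, and the examples are obtained as K\"ahler quotients.

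We keep only the closed system, and we include a short proof of it. It describes parallel hermitian forms on $E=TM\oplus\C$, whatever the value of $B$. Our main observation is the following. Up to a scalar term, the curvature of $E$ takes its values in $TM$, where $g$ is positive definite. The spectral theorem and the Bianchi identity therefore diagonalize all solutions simultaneously on these values, and hence on the parallel subbundle $W$ which they generate. Each eigenbundle in $W$ has rank at least $2$, which bounds $\ell$. The solutions vanishing on $W$ are the parallel sections of a flat bundle of real rank $k^2$. The argument is global and has no case distinction on $B$. We never need a complement to $W$, so null vectors play no role.

For the examples, we note that the values with $k=0$ also occur with $k=1$. All values with $k\ge1$ are attained on products of dimension $2n$, so no quotient has to be taken.

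The preparatory material is largely known. Our proof of the closed system follows the plan of \cite[Section 2]{FKMR}. That paper allows any signature, whereas we use definiteness to shorten the proof that $B$ is constant. Lemmas \ref{lem:indep} and \ref{lem:fubini} adapt arguments of Bolsinov, Kiosak and Matveev \cite{BKM}, who treat the curvature as a sectional operator; see \cite{BMR} for this viewpoint in c-projective geometry. The identity \eqref{eq:KL} and, in dual notation, the connection on $E$ appear in \cite[Section 2]{CMR}; compare the special tractor connection of \cite{CEMN}. Products of cones are used for examples in \cite{FM,MR}, where they serve as the cone over the desired manifold.

\subsection{Organization of the paper}

Section \ref{sec:basics} fixes the notation and proves two standard lemmas. In Section \ref{sec:bundle} we identify the solutions with parallel hermitian forms on $E$. Section \ref{sec:proof} contains the count and the examples. Apart from the equation of Domashev and Mike\v{s}, which defines $D(g,J)$, we use only textbook facts without proof.

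\section{Basic facts on the mobility equation and on curvature tensors}\label{sec:basics}

\subsection{The mobility equation in complex notation}

We regard $TM$ as a complex vector bundle, with $iX=JX$ and hermitian product $\langle X,Y\rangle=g(X,Y)+ig(X,JY)$. Traces and ranks are complex unless stated otherwise. Put $Y^*=\langle\,\cdot\,,Y\rangle$, so that $XY^*$ is the endomorphism $Z\mapsto\langle Z,Y\rangle X$, and
$$X\odot Y=XY^*+YX^*,\qquad X\wedge Y=XY^*-YX^*.$$
Over $\R$, the endomorphisms $X\wedge Y$ span the space $\mathfrak u$ of skew-hermitian endomorphisms. Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

A \emph{solution} is a field $A$ of hermitian endomorphisms such that, for some vector field $\Lambda$,
\begin{equation}\label{eq:main}
\nabla_XA=X\odot\Lambda\qquad\text{for all }X\in TM.
\end{equation}
This is the equation used in \cite{MR}, with one index raised. Its trace gives $2\Lambda=\operatorname{grad}\tr A$. The solutions form a real vector space $\A$ containing $\Id$, and by definition $D(g,J)=\dim\A$.

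By \cite{DM}, the formula $\tilde g=(\det_\R A)^{-1/2}g(A^{-1}\cdot,\cdot)$ gives a bijection between the everywhere invertible solutions and the metrics c-projectively equivalent to $g$. The metric $\tilde g$ is affinely equivalent to $g$ exactly when $A$ is parallel, that is, when $\Lambda\equiv0$.

We shall use two facts about a Killing field $V$ on a connected Riemannian manifold \cite[Chapter II]{Kob}. First, $\nabla_X(\nabla V)=R(X,V)$. Second, if $V\not\equiv0$, then the set $\{V\ne0\}$ is dense and connected, because the zeros form submanifolds of codimension at least $2$.

\begin{lem}[\cite{DM,ACG}]\label{lem:int}
For every solution $A$, the endomorphism $N=\nabla\Lambda$ is hermitian, the field $i\Lambda$ is Killing, and
\begin{align}
[R(X,Y),A]&=[N,X\wedge Y],\label{eq:int}\\
R(X,i\Lambda)&=i\nabla_XN.\label{eq:killing}
\end{align}
\end{lem}

\begin{proof}
Since $\Lambda$ is a gradient, $N$ is $g$-symmetric, and so is its antilinear part $C=\frac12(N+JNJ)$. The Ricci identity applied to \eqref{eq:main} gives
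$$[R(X,Y),A]=Y\odot NX-X\odot NY.$$
Replacing $(X,Y)$ by $(iX,iY)$ changes the sign of the terms containing $C$ and leaves the others unchanged. Hence $Y\odot CX=X\odot CY$. Given a unit vector $X$, choose a unit vector $Y$ with $\langle X,Y\rangle=0$. Applying the last identity to $Y$ and pairing with $X$, we get $\langle CX,X\rangle=\langle Y,CY\rangle$. Under $X\mapsto iX$ only the left-hand side changes sign. Thus $g(CX,X)=0$ for all $X$, and $C=0$.

So $N$ is hermitian, and the displayed formula becomes \eqref{eq:int}. Also $\nabla(i\Lambda)=iN$ is skew, so $i\Lambda$ is Killing and \eqref{eq:killing} holds.
\end{proof}

\subsection{Symmetric endomorphisms commuting with a curvature tensor}

The next lemma is the familiar algebraic part of the de Rham decomposition. For a version of its second statement in arbitrary signature, see \cite{Bou}.

\begin{lem}\label{lem:bianchi}
Let $K$ be an algebraic curvature tensor on a Euclidean vector space, and let $I$ be the span of all vectors $K(X,Y)Z$. Let $A$ and $A'$ be symmetric endomorphisms commuting with every $K(X,Y)$.
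\begin{enumerate}
\item If $X$ and $Z$ lie in different eigenspaces of $A$, then $K(X,Y)Z=0$ for all $Y$.
\item $A$ and $A'$ preserve $I$ and commute on $I$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $K(\cdot,\cdot)$ preserve the mutually orthogonal eigenspaces of $A$. By pair symmetry, $K(X,Y)=0$ when $X$ and $Y$ lie in different eigenspaces. If they lie in the same eigenspace and $Z$ lies in another, the Bianchi identity then gives $K(X,Y)Z=0$. This proves (1).

Checking on eigenvectors $X$ and $Z$, we obtain $K(AX,Y)Z=K(X,Y)AZ=AK(X,Y)Z$. Hence $A$, and likewise $A'$, preserves $I$, and
\[AA'K(X,Y)=AK(X,Y)A'=K(AX,Y)A'=A'K(AX,Y)=A'AK(X,Y).\qedhere\]
\end{proof}

\section{Solutions of \eqref{eq:main} as parallel hermitian forms on a bundle of rank $n+1$}\label{sec:bundle}

For real $B$ put
\begin{equation}\label{eq:K}
K(X,Y)=R(X,Y)+B\big(X\wedge Y+\tr(X\wedge Y)\,\Id\big).
\end{equation}
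The expression in brackets is the curvature tensor of constant holomorphic curvature $4$. So $K$ is an algebraic curvature tensor, and each $K(X,Y)$ is skew-hermitian.

\begin{thm}[essentially \cite{FKMR}]\label{thm:system}
Suppose that $D(g,J)\ge3$ and that some solution is not parallel. Then there is a constant $B$ such that every solution $A$ satisfies, for a unique real function $\mu$,
\begin{equation}\label{eq:system}
\nabla\Lambda=\mu\,\Id+BA,\qquad d\mu=2Bg(\Lambda,\cdot).
\end{equation}
Moreover, for all $X,Y$,
\begin{equation}\label{eq:commute}
[K(X,Y),A]=0,\qquad K(X,Y)\Lambda=0.
\end{equation}
\end{thm}

With this constant $B$, we define a connection on the complex vector bundle $E=TM\oplus\C$ by
\begin{equation}\label{eq:D}
\D_X(Z,f)=\big(\nabla_XZ+BfX,\ df(X)+\langle Z,X\rangle\big).
\end{equation}
To a solution $A$ we assign the matrix
$$Q_A=\begin{pmatrix}A&\Lambda\\ \Lambda^*&\mu\end{pmatrix},$$
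which we also view as the hermitian form $(s,s')\mapsto s'^{\,*}Q_As$ on $E$.

\begin{thm}[compare \cite{CMR,CEMN}]\label{thm:forms}
Under the assumptions of Theorem \ref{thm:system}, the map $A\mapsto Q_A$ is an isomorphism from $\A$ onto the space of $\D$-parallel hermitian forms on $E$. At least one of these forms is nondegenerate. The curvature of $\D$ is
\begin{equation}\label{eq:curvD}
R^{\D}(X,Y)=\begin{pmatrix}K(X,Y)&0\\0&0\end{pmatrix}-B\tr(X\wedge Y)\,\Id_E .
\end{equation}
\end{thm}

\subsection{Proof of Theorem \ref{thm:system}}

\begin{lem}\label{lem:indep}
Three linearly independent solutions $A_1,A_2,A_3$ are linearly independent at each point of a dense open subset of $M$.
\end{lem}

\begin{proof}
Suppose they are pointwise dependent on a nonempty open set. Take a point of this set where the dimension $r\le2$ of their span is maximal. After renumbering, on a connected neighborhood of that point $A_1,\dots,A_r$ are pointwise independent and $A_3=\sum_{j\le r}f_jA_j$ with smooth real $f_j$. Differentiating, we get
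$$X\odot V=\sum_{j\le r}df_j(X)A_j,\qquad\text{where }V=\Lambda_3-\sum_{j\le r}f_j\Lambda_j.$$
The right-hand side vanishes for $X$ in a subspace of real dimension at least $2n-2\ge2$. Where $V\ne0$, the left-hand side vanishes only for $X\in\R\,iV$. Hence $V=0$ and the $f_j$ are constant.

The solution $A_3-\sum f_jA_j$ is now defined on $M$ and vanishes on an open set. So does its Killing field, which is therefore identically zero. The solution is thus parallel, and hence zero. This is a contradiction.
\end{proof}

We denote the trace-free part of an endomorphism $P$ by $P^\circ$.

\begin{lem}\label{lem:fubini}
Let $A,A'$ be solutions and $N=\nabla\Lambda$, $N'=\nabla\Lambda'$. At each point $p$ we have
$$A'^\circ\cdot N^\circ=N'^\circ\cdot A^\circ$$
in the symmetric algebra of the complex vector space $\mathfrak{sl}(T_pM)$.
\end{lem}

\begin{proof}
For $u\in\mathfrak u$ we have $\tr(u\,(X\wedge Y))=2g(uX,Y)$. The pair symmetry of $R$ therefore reads
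$$\tr\big(R(X,Y)\,(Z\wedge V)\big)=\tr\big((X\wedge Y)\,R(Z,V)\big).$$
It follows that $X\wedge Y\mapsto R(X,Y)$ defines a linear map $\mathcal R:\mathfrak u\to\mathfrak u$ which is symmetric for the trace form. Extend it complex linearly to $\mathfrak{gl}=\mathfrak{gl}(T_pM)$. Equation \eqref{eq:int} says that $\ad_A\mathcal R=-\ad_N$. Transposing gives $\mathcal R\ad_A=-\ad_N$. Consequently
$$\ad_{A'}\ad_N=-\ad_{A'}\mathcal R\ad_A=\ad_{N'}\ad_A.$$
Identify $\mathfrak{gl}\otimes\mathfrak{gl}$ with $\operatorname{End}(\mathfrak{gl})$ by letting $P\otimes S$ act as $u\mapsto PuS$. Then
$$\ad_P\ad_S=PS\otimes\Id+\Id\otimes SP-P\otimes S-S\otimes P.$$
Projecting both tensor factors to their trace-free parts leaves $-(P^\circ\otimes S^\circ+S^\circ\otimes P^\circ)$, and the lemma follows.
\end{proof}

Choose linearly independent solutions $\Id,A_1,A_2$, and let $U$ be the dense open set on which they are pointwise independent. On $U$, the elements $A_1^\circ$ and $A_2^\circ$ are nonproportional elements of degree one in a polynomial ring. Lemma \ref{lem:fubini} and unique factorization give $N_1^\circ=BA_1^\circ$ for a function $B$ on $U$. This function is smooth and real, since $N_1^\circ$ and $A_1^\circ\ne0$ are smooth and hermitian. Lemma \ref{lem:fubini} for $A_1$ and an arbitrary solution $A$ now gives $N^\circ=BA^\circ$, that is,
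$$N=\mu\,\Id+BA\quad\text{on }U.$$

Define $K$ on $U$ by \eqref{eq:K} with this function $B$. By \eqref{eq:int}, $[K(X,Y),A]=[N-BA,X\wedge Y]=0$. Since $X\wedge i\Lambda=-iX\odot\Lambda$, equations \eqref{eq:killing} and \eqref{eq:main} give
\begin{equation}\label{eq:KL}
K(X,i\Lambda)=i\big(\alpha(X)\,\Id+dB(X)A\big),\qquad\text{where }\alpha=d\mu-2Bg(\Lambda,\cdot).
\end{equation}

Suppose that $dB\ne0$ at some $p\in U$. By \eqref{eq:KL}, the value at $p$ of any solution is a linear combination of $\Id$ and an operator $K(X,Y)$. Hence these values commute with each other. They span a space of dimension at least $3$, so they have at least three joint eigenspaces, and some solution $A$ has at least three distinct eigenvalues at $p$. Let $X$ be an eigenvector of this $A$. Lemma \ref{lem:bianchi}(1) and \eqref{eq:KL} give $\alpha(X)+b\,dB(X)=0$ for each of the other eigenvalues $b$. There are at least two of them, so $dB(X)=0$. As the eigenvectors span $T_pM$, this is a contradiction.

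Thus $dB=0$ on $U$, and $K(X,i\Lambda)=i\alpha(X)\Id$ for every solution. If $X$ is an eigenvector of the nonscalar endomorphism $A_1$, this operator has a nonzero kernel by Lemma \ref{lem:bianchi}(1). Hence $\alpha=0$ and $K(\cdot,i\Lambda)=0$. By pair symmetry and complex linearity, $K(X,Y)\Lambda=0$. We have proved \eqref{eq:system} and \eqref{eq:commute} on $U$, with $B$ locally constant.

Finally, take a solution with $\Lambda\not\equiv0$. The equation $K(\Lambda,i\Lambda)\Lambda=0$ gives
$$B=\frac{g(R(\Lambda,i\Lambda)\Lambda,i\Lambda)}{4|\Lambda|^4}\qquad\text{on }U\cap\{\Lambda\ne0\}.$$
The right-hand side is smooth on the connected dense set $\{\Lambda\ne0\}$, and its differential vanishes on a dense subset. So $B$ is a single constant. For each solution, $\mu=\frac1n\tr(N-BA)$ is then smooth on $M$, and all the identities extend to $M$ by continuity. \qed

\subsection{Proof of Theorem \ref{thm:forms}}

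Write $\D_X=\nabla_X+\Theta_X$, where $\Theta_X=\left(\begin{smallmatrix}0&BX\\X^*&0\end{smallmatrix}\right)$. An arbitrary hermitian form $Q=\left(\begin{smallmatrix}A&\Lambda\\ \Lambda^*&\mu\end{smallmatrix}\right)$ is parallel if and only if
$$\nabla_XQ=Q\Theta_X+\Theta_X^*Q=\begin{pmatrix}X\odot\Lambda&\mu X+BAX\\(\mu X+BAX)^*&2Bg(\Lambda,X)\end{pmatrix}.$$
These are the equations \eqref{eq:main} and \eqref{eq:system}, which proves the first statement.

Take a solution $A$ and a point where $\Lambda\ne0$. The solution $\Id$ has $\Lambda=0$ and $\mu=-B$. So at this point, for small real $t$,
$$\det Q_{\Id+tA}=\det(\Id+tA)\,\big(-B+t\mu-t^2\langle(\Id+tA)^{-1}\Lambda,\Lambda\rangle\big).$$
The last factor equals $-B+t\mu-t^2|\Lambda|^2+O(t^3)$, so it is nonzero for small $t\ne0$. The form $Q_{\Id+tA}$ is then nondegenerate at one point and, being parallel, everywhere.

Since $\Theta$ is $\nabla$-parallel, $R^\D(X,Y)=\operatorname{diag}(R(X,Y),0)+[\Theta_X,\Theta_Y]$. The commutator equals $B\operatorname{diag}(X\wedge Y,-\tr(X\wedge Y))$, which gives \eqref{eq:curvD}. \qed

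\begin{rem}
Up to sign, $\det Q_A$ is the expression found in \cite[Section 4.1]{MR} for the constant $B$ of the metric $\tilde g$. The determinant above replaces the change of metric made there. We do not need $\Id+tA$ to be invertible on all of $M$, so we need not restrict to relatively compact subsets.
\end{rem}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:proof}

\subsection{The degree of mobility belongs to the list}

By assumption there is a nonparallel solution, so $D(g,J)\ge2$. We may suppose that $D(g,J)\ge3$, so that Theorems \ref{thm:system} and \ref{thm:forms} apply.

Fix a solution $G$ for which $Q_G$ is nondegenerate. For each $A\in\A$, the endomorphism $\hat A=Q_G^{-1}Q_A$ of $E$ is parallel. For a linear form $\chi:\A\to\R$, the joint eigenspaces
$$E_\chi=\{s\in E:\ \hat As=\chi(A)s\ \text{ for all }A\in\A\}$$
therefore form a parallel subbundle, that is, one invariant under parallel transport. The sum of the $E_\chi$ is direct. For $p\in M$, consider the complex subspace
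$$I_p=\operatorname{span}\{K(X,Y)Z:\ X,Y,Z\in T_pM\}\subseteq T_pM\subset E_p.$$
The operators $K(X,Y)$ are skew-hermitian, so their common kernel in $T_pM$ is $I_p^\perp$.

\begin{lem}\label{lem:diag}
$I_p$ is the sum of the spaces $I_p\cap E_\chi$.
\end{lem}

\begin{proof}
By \eqref{eq:commute} and Lemma \ref{lem:bianchi}(2), the solutions restrict to commuting hermitian endomorphisms of the positive definite space $I_p$. Hence $I_p$ is spanned by joint eigenvectors. Let $Z$ be one of them, so that $AZ=a(A)Z$ for a linear form $a:\A\to\R$. By \eqref{eq:commute}, every $\Lambda$ is orthogonal to $I_p$. Thus
$$Q_A\begin{pmatrix}Z\\0\end{pmatrix}=a(A)\begin{pmatrix}Z\\0\end{pmatrix}\qquad\text{for all }A\in\A.$$
In particular $a(G)\ne0$, and $Z\in E_\chi$ for $\chi=a/a(G)$.
\end{proof}

Let $W_\chi\subseteq E_\chi$ be the smallest parallel subbundle containing $I_p\cap E_\chi$ for all $p\in M$. Its fibres are spanned by the parallel translates of these spaces along all paths.

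\begin{lem}\label{lem:rank}
If $I_p\cap E_\chi\ne0$, then the fibre of $W_\chi$ at $p$ is not contained in $T_pM$. In particular, $\rk W_\chi\ge\dim_\C(I_p\cap E_\chi)+1\ge2$.
\end{lem}

\begin{proof}
Choose a local section $(V,f)$ of $W_\chi$ whose value at $p$ is a nonzero element of $I_p$. This value is not in $I_p^\perp$, so there are vector fields $X,Y$ such that $Z=K(X,Y)V$ is nonzero at $p$. A parallel subbundle is invariant under the curvature, so $(Z,0)$ is a section of $W_\chi$ by \eqref{eq:curvD}. Then so is $\D_Z(Z,0)=(\nabla_ZZ,|Z|^2)$, whose last component is nonzero at $p$.
\end{proof}

Let $\chi_1,\dots,\chi_m$ be the linear forms with $W_\chi\ne0$, and put
$$W=W_{\chi_1}\oplus\dots\oplus W_{\chi_m},\qquad k=\rk(E/W).$$
By Lemma \ref{lem:diag}, $W$ contains every $I_p$. By Lemma \ref{lem:rank}, $2m\le n+1-k$. Let $\ell\le m$ be the rank of the real linear map
$$(\chi_1,\dots,\chi_m):\A\longrightarrow\R^m.$$

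A solution $A$ is in the kernel of this map if and only if $\hat A|_W=0$, that is, $Q_A(W,\cdot)=0$. By Theorem \ref{thm:forms}, the kernel is therefore isomorphic to the space of parallel hermitian forms on $E/W$. Since $W$ contains every $I_p$, formula \eqref{eq:curvD} shows that the curvature of $E/W$ is the imaginary scalar $-B\tr(X\wedge Y)$. Imaginary scalars act trivially on hermitian forms. So the bundle of hermitian forms on $E/W$, which has real rank $k^2$, is flat. As $M$ is simply connected, the kernel has dimension $k^2$, and
$$D(g,J)=k^2+\ell.$$

If $m=0$, this number is $(n+1)^2$. If $m\ge1$, then $\ell\ge1$ because $\chi_1(G)=1$. In that case $2\le2\ell\le n+1-k$, so $k\le n-1$ and $\ell\le\big[\frac{n+1-k}2\big]$. This proves the first statement of Theorem \ref{thm:degree}.

\begin{rem}
The same count gives the restriction $3\ell\le n+1-k$ for Einstein metrics, which is the first half of \cite[Theorem 3]{MR}. Indeed, the Ricci tensor of $K$ is then a constant multiple of $g$ and annihilates $\Lambda$. So it vanishes, which means that $\tr K(X,Y)=0$. The nonzero spaces $I_p\cap E_\chi$ are the joint eigenspaces of the solutions on $I_p$. Suppose one of them is a line $\C Z$. By Lemma \ref{lem:bianchi}(1), each $K(Z,Y)$ vanishes on $Z^\perp$, and being skew-hermitian and trace-free it is zero. Pair symmetry then gives $Z\in I_p^\perp$, which is impossible. Hence $\rk W_{\chi_j}\ge3$ by Lemma \ref{lem:rank}.
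\end{rem}

\subsection{Realization of the values in the list}

The value $2$ is $1^2+1$. A value $0^2+\ell\ge2$ from the list equals $1^2+(\ell-1)$, and $1\le\ell-1\le[\frac n2]$. It is therefore enough to realize $k^2+\ell$ whenever
\begin{equation}\label{eq:partition}
n=(k-1)+n_1+\dots+n_\ell,\qquad k\ge1,\quad \ell\ge0,\quad n_j\ge2.
\end{equation}
The case $\ell=0$ gives $(n+1)^2$.

We call a nowhere vanishing vector field $\xi$ with $\nabla\xi=\Id$ a \emph{cone field}. It satisfies $R(X,Y)\xi=0$ and hence, by pair symmetry, $R(X,\xi)=0$.

\begin{lem}\label{lem:cone}
If $M$ has a cone field $\xi$, then the solutions are exactly the endomorphisms
$$A=c\,\xi\xi^*+\xi\odot V+P,$$
where $c\in\R$, $V$ is a parallel vector field and $P$ is a parallel hermitian endomorphism. The triple $(c,V,P)$ is determined by $A$.
\end{lem}

\begin{proof}
Such an $A$ satisfies \eqref{eq:main} with $\Lambda=c\xi+V$ and $N=c\,\Id$. This also shows that $A$ determines $c$, $V$ and $P$.

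Conversely, let $A$ be a solution. By \eqref{eq:int}, $N$ commutes with every $X\wedge\xi$, and hence with $2X\xi^*=X\wedge\xi-i\,((iX)\wedge\xi)$. Applying $NX\xi^*=X\xi^*N$ to $\xi$, we find $N=c\,\Id$ for a real function $c$. Applying \eqref{eq:killing} to $\xi$, we find $dc=0$. So $V=\Lambda-c\xi$ is parallel, and then $A-c\,\xi\xi^*-\xi\odot V$ is parallel.
\end{proof}

\begin{lem}\label{lem:block}
For each $d\ge2$ there is a Riemannian K\"ahler metric on a ball in $\C^d$ which has a cone field and whose holonomy representation is irreducible over $\C$.
\end{lem}

\begin{proof}
Write $z=(u,v)\in\C\times\C^{d-1}$. Near $p=(1,0)$ consider the potential
$$\phi=|u|^2+|v|^2+\frac{|v|^4}{|u|^2}=|z|^2+|v|^4+O(|z-p|^5).$$
The matrix $g_{a\bar b}=\partial_a\partial_{\bar b}\phi$ is the identity at $p$, so it defines a Riemannian K\"ahler metric near $p$. Since $\phi(tz)=|t|^2\phi(z)$ for complex $t\neq0$, we have $z^c\partial_cg_{a\bar b}=0$, that is, $z^c\Gamma_{ca}^e=0$. Thus the position vector field $\xi$ is a cone field.

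At $p$, the first derivatives of $g_{a\bar b}$ vanish, and the curvature is a nonzero multiple of $\partial_a\partial_{\bar b}\partial_c\partial_{\bar e}|v|^4$. This equals $2(\delta_{ab}\delta_{ce}+\delta_{ae}\delta_{cb})$ if all four indices belong to $v$, and is zero otherwise. So the common kernel of the operators $R(X,Y)$ at $p$ is $\C\xi$. This kernel always contains $\C\xi$, and its dimension is upper semicontinuous. Hence it equals $\C\xi$ on a small ball around $p$.

On this ball, let $P$ be the orthogonal projection onto a parallel complex subbundle. It commutes with the curvature, so $P\xi=c\,\xi$. The function $c$ takes values in $\{0,1\}$ and is therefore constant. Differentiating, we get $P=c\,\Id$.
\end{proof}

Given \eqref{eq:partition}, let
$$M=M_0\times M_1\times\dots\times M_\ell.$$
Here $M_0$ is a flat ball in $\C^{k-1}\setminus\{0\}$, omitted if $k=1$, and $M_j$ for $j\ge1$ is given by Lemma \ref{lem:block} with $d=n_j$. Then $M$ is a simply connected Riemannian K\"ahler manifold of real dimension $2n$. The sum $\xi$ of the position vector fields of the factors is a cone field.

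The holonomy group of $M$ is the product of those of the factors. Its representation is thus the sum of a trivial representation on $\C^{k-1}$ and of $\ell$ nontrivial, pairwise inequivalent irreducible ones. So the parallel vector fields form a space of real dimension $2(k-1)$. By Schur's lemma, the parallel hermitian endomorphisms form a space of real dimension $(k-1)^2+\ell$. Lemma \ref{lem:cone} gives
$$D(g,J)=1+2(k-1)+(k-1)^2+\ell=k^2+\ell.$$
Finally, the solution $\Id+\xi\xi^*$ is positive definite and not parallel. It defines a Riemannian K\"ahler metric on $M$ which is c-projectively, but not affinely, equivalent to $g$. This completes the proof of Theorem \ref{thm:degree}. \qed

\begin{thebibliography}{99}

\bibitem{ACG} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, \emph{Hamiltonian 2-forms in K\"ahler geometry. I. General theory}, J. Differential Geom. {\bf 73}, 359--412, 2006.

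\bibitem{BKM} A. V. Bolsinov, V. Kiosak, V. S. Matveev, \emph{A Fubini theorem for pseudo-Riemannian geodesically equivalent metrics}, J. London Math. Soc. (2) {\bf 80}, 341--356, 2009, arXiv:0806.2632.

\bibitem{BMR} A. V. Bolsinov, V. S. Matveev, S. Rosemann, \emph{Local normal forms for c-projectively equivalent metrics and proof of the Yano-Obata conjecture in arbitrary signature. Proof of the projective Lichnerowicz conjecture for Lorentzian metrics}, arXiv:1510.00275.

\bibitem{Bou} C. Boubel, \emph{On the algebra of parallel endomorphisms of a pseudo-Riemannian metric}, J. Differential Geom. {\bf 99}, 77--123, 2015.

\bibitem{CEMN} D. M. J. Calderbank, M. G. Eastwood, V. S. Matveev, K. Neusser, \emph{C-projective geometry}, Mem. Amer. Math. Soc. {\bf 267}, no. 1299, 2020, arXiv:1512.04516.

\bibitem{CMR} D. M. J. Calderbank, V. S. Matveev, S. Rosemann, \emph{Curvature and the c-projective mobility of K\"ahler metrics with hamiltonian 2-forms}, Compositio Math. {\bf 152}, 1555--1575, 2016, arXiv:1501.04841.

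\bibitem{DM} V. V. Domashev, J. Mike\v{s}, \emph{On the theory of holomorphically projective mappings of K\"ahlerian spaces}, Mat. Zametki {\bf 23}, no. 2, 297--303, 1978.

\bibitem{FKMR} A. Fedorova, V. Kiosak, V. S. Matveev, S. Rosemann, \emph{The only K\"ahler manifold with degree of mobility at least 3 is $(\C P(n),g_{\text{Fubini-Study}})$}, Proc. London Math. Soc. {\bf 105}, 153--188, 2012, arXiv:1009.5530.

\bibitem{FM} A. Fedorova, V. S. Matveev, \emph{Degree of mobility for metrics of lorentzian signature and parallel (0,2)-tensor fields on cone manifolds}, arXiv:1212.5807.

\bibitem{KMMS} V. A. Kiosak, V. S. Matveev, J. Mike\v{s}, I. G. Shandra, \emph{On the degree of geodesic mobility for Riemannian metrics}, Math. Notes {\bf 87}, no. 4, 586--587, 2010.

\bibitem{Kob} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer, 1972.

\bibitem{MR} V. S. Matveev, S. Rosemann, \emph{Conification construction for K\"ahler manifolds and its application in c-projective geometry}, Adv. Math. {\bf 274}, 1--38, 2015, arXiv:1307.4987.

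\bibitem{OT} T. Otsuki, Y. Tashiro, \emph{On curves in Kaehlerian spaces}, Math. J. Okayama Univ. {\bf 4}, 57--78, 1954.

\bibitem{Sh} I. G. Shandra, \emph{On the geodesic mobility of Riemannian spaces}, Math. Notes {\bf 68}, no. 4, 528--532, 2000.

\end{thebibliography}

\end{document}
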